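\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\title{Short proofs of near-decompositions into spanning rainbow structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Montgomery, Pokrovskiy and Sudakov proved that a properly edge-coloured $K_{n,n}$ in which at most $(1-\eps)n$ colours have more than $(1-\eps)n$ edges contains $(1-\eps)n$ edge-disjoint perfect rainbow matchings, even when $\eps$ is polynomially small. We give a short proof of this theorem whose only outside ingredient is the bounded differences inequality. An explicit weighting of the edges replaces their regularization lemmas, and one pass of a random greedy process, borrowed from online edge colouring, replaces the semi-random method and its iteration. We also obtain short proofs of their theorems on rainbow Hamiltonian cycles and rainbow spanning trees.
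\end{abstract}

\section{Introduction}
A \emph{generalized Latin square} is an $n\times n$ array of symbols in which no row or column repeats a symbol. It is a \emph{Latin square} if it uses exactly $n$ symbols. A \emph{transversal} is a set of $n$ cells, no two of which agree in row, column or symbol. Euler's problem on orthogonal Latin squares asks for Latin squares which split into $n$ transversals. In general there may be no transversal at all, as the addition table of $\mathbb Z_n$ shows for even $n$. The survey \cite{Mon} describes the long history of these questions.

Montgomery, Pokrovskiy and Sudakov showed that the picture changes once the array is slightly different from a Latin square. Their main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.2]{MPS}}]\label{thm:latin}
If at most $(1-o(1))n$ symbols of a generalized Latin square appear more than $(1-o(1))n$ times, then the square contains $(1-o(1))n$ disjoint transversals.
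\end{theorem}

\noindent
This settled a conjecture of Akbari and Alipour \cite{AA} for large $n$, and gave an asymptotic form of a conjecture of Bar\'at and Nagy \cite{BN}. The former was proved independently by Keevash and Yepremyan \cite{KY}, and a much stronger bound on the number of symbols forcing one transversal appears in \cite{KPSY}. Kim, K\"uhn, Kupavskii and Osthus \cite{KKKO} obtained many disjoint transversals when \emph{every} symbol appears at most $(1-o(1))n$ times, also allowing repetitions within rows and columns. Their proof combines a hypergraph matching theorem with a rainbow blow-up lemma.

The purpose of this paper is to give a short, self-contained proof of Theorem~\ref{thm:latin}, including its polynomial error term.

\subsection*{Rainbow matchings and Hamiltonian cycles}
An edge-colouring is \emph{proper} if each colour class is a matching, and a subgraph is \emph{rainbow} if it repeats no colour. Reading rows and columns as vertices and symbols as colours turns a generalized Latin square into a properly coloured $K_{n,n}$, and its transversals into perfect rainbow matchings. The precise form of Theorem~\ref{thm:latin} is then as follows.

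\begin{theorem}\label{thm:match}
Let $n$ be sufficiently large and $n^{-1/100}\le\eps<1$. If $K_{n,n}$ is properly coloured and at most $(1-\eps)n$ colours have more than $(1-\eps)n$ edges, then it contains at least $(1-\eps)n$ edge-disjoint perfect rainbow matchings.
\end{theorem}

\noindent
In \cite[Theorem 1.9]{MPS} the range is $n^{-\alpha}/\alpha\le \eps<1$ for some absolute $\alpha>0$. This follows from our statement: if ours holds for $n\ge n_0$, take $\alpha=\min(1/100,1/n_0)$ and note that $n^{-\alpha}/\alpha<1$ forces $n>n_0$. The same remark applies to the next two theorems, which are Theorems 1.10 and 1.14 of \cite{MPS}.

\begin{theorem}\label{thm:ham}
Let $n$ be sufficiently large and $n^{-1/200}\le\eps<1$. If $K_n$ is properly coloured and at most $(1-\eps)n$ colours have more than $(1-\eps)n/2$ edges, then it contains at least $(1-\eps)n/2$ edge-disjoint rainbow Hamiltonian cycles.
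\end{theorem}

\subsection*{Rainbow spanning trees}
For trees, no assumption on the sizes of the colour classes is needed.

\begin{theorem}\label{thm:trees}
Let $n$ be sufficiently large and $n^{-1/2000}\le\eps<1$. Any properly coloured $K_n$ contains at least $(1-\eps)n/2$ edge-disjoint rainbow spanning trees.
\end{theorem}

\noindent
This is an asymptotic form of conjectures of Brualdi and Hollingsworth and of Kaneko, Kano and Suzuki. The first of these, which concerns $1$-factorizations, was later proved for large $n$ in \cite{GKMO}.

The proof of Theorem~\ref{thm:match} is contained in Sections~\ref{sec:prelim}--\ref{sec:match}. Sections~\ref{sec:ham} and~\ref{sec:trees} give the other two theorems and are not needed for it.

\section{Proof overview}
The proof of Theorem~\ref{thm:match} has four steps.
\begin{enumerate}
\item Give the edges weights close to $1$, so that each vertex has total weight $n$ and each colour has noticeably less. One formula does this (Lemma~\ref{lem:weights}).
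\item Use the room this creates to set aside two small random sets of colours.
\item Find all the nearly-perfect rainbow matchings at once, as a single matching in a $4$-uniform hypergraph (Lemma~\ref{lem:round}).
\item Complete them greedily, each time trading one edge for two edges whose colours were set aside (Lemma~\ref{lem:complete}).
\end{enumerate}

The outline of thinning the large colours, reserving random colours and finishing by switchings is that of \cite{MPS}, and the use of a random set of colours goes back to \cite{APS}. The savings are in how the steps are carried out. In \cite{MPS}, one matching is built by the semi-random method, and a second random process removes such matchings repeatedly while restoring regularity. This needs three kinds of regularization and several lemmas on pseudorandom graphs. Here Steps 1 and 3 replace all of that. Step 3 also ensures that each matching contains many edges which can be traded, so Step 4 needs no expansion property.

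Statements like Lemma~\ref{lem:round} are well known. Kahn \cite{Kahn} proved a fractional form of the Frankl--R\"odl--Pippenger theorem, and Ehard, Glock and Joos \cite{EGJ} proved a very general result with polynomial errors, starting from a colouring theorem of Molloy and Reed \cite{MR}. These rest on the semi-random method, and we use none of them. Our process, and the martingale which keeps it under control, were introduced for graphs by Blikstad, Svensson, Vintan and Wajc \cite{BSVW}. A related reweighting process was used earlier by H\"aggkvist and Johansson \cite{HJ} to construct orthogonal Latin rectangles. We observe that the argument of \cite{BSVW} works in linear hypergraphs, and that the same martingale counts the chosen edges in any large prescribed set.

\section{Preliminaries}\label{sec:prelim}
\subsection{Basic notation}
Throughout, $n$ is sufficiently large and
\[
\delta=n^{-1/20}.
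\]
The parts of $K_{n,n}$ are $X$ and $Y$. We write $c(e)$ for the colour of an edge $e$, $E(v)$ for the set of edges at a vertex $v$, and $E(c)$ for the set of edges of colour $c$. For a function $f$ on edges, $f(F)=\sum_{e\in F}f(e)$. The expression $a=b\pm d$ means $|a-b|\le d$. In each of Theorems~\ref{thm:match}--\ref{thm:trees}, decreasing $\eps$ preserves the hypothesis and strengthens the conclusion, so we may take $\eps$ to be the smallest value allowed.

\subsection{Probabilistic tools}
The bounded differences inequality \cite{McD} states that if $Z$ is a function of finitely many independent random variables, and changing the $j$th of them changes $Z$ by at most $d_j$, then $\P(|Z-\E Z|\ge\lambda)\le 2\exp(-2\lambda^2/\sum_j d_j^2)$. We use it in the following form.

\begin{lemma}\label{lem:bd}
Let $Z$ be a sum of at most $N$ terms with values in $[0,b]$. Suppose that each term is a function of at most $r$ members of a family of independent random variables, and each variable is used by at most $rN/n$ terms. Then $Z=\E Z\pm bNn^{-1/3}$ with probability at least $1-2\exp(-2n^{1/3}/r^2)$.
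\end{lemma}
\begin{proof}
We may take $d_j\le rbN/n$ with $\sum_j d_j\le rbN$, so $\sum_j d_j^2\le r^2b^2N^2/n$.
\end{proof}

\noindent
We always have $r\le 11$, so with high probability polynomially many such estimates hold together. We also need a simple case of Freedman's inequality \cite{Fre}.

\begin{lemma}\label{lem:freedman}
Let $\xi_1,\dots,\xi_N$ be $\{0,1\}$-valued random variables, let $p_t=\P(\xi_t=1\mid \xi_1,\dots,\xi_{t-1})$, and let $a_t\ge0$ be determined by $\xi_1,\dots,\xi_{t-1}$. Suppose that we always have $a_t\le b$ for all $t$ and $\sum_t a_tp_t\le\sigma$. Then, for $0<\lambda\le\sigma$,
\[
\P\Big(\Big|\sum_t a_t(\xi_t-p_t)\Big|\ge\lambda\Big)\le 2\exp\Big(-\frac{\lambda^2}{4b\sigma}\Big).
\]
\end{lemma}
\begin{proof}
Let $|\theta|=\lambda/(2b\sigma)$. Since $e^z\le 1+z+z^2$ for $|z|\le1$, the conditional expectation of $\exp(\theta a_t(\xi_t-p_t))$ is at most $\exp(\theta^2ba_tp_t)$. Hence $\exp\big(\theta\sum_t a_t(\xi_t-p_t)-\theta^2b\sum_ta_tp_t\big)$ has mean at most $1$. By Markov's inequality, each tail has probability at most $\exp(\theta^2b\sigma-|\theta|\lambda)$.
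\end{proof}

\section{Finding one hypergraph matching probabilistically}
A hypergraph is \emph{linear} if distinct edges share at most one vertex. A \emph{fractional matching} is a non-negative function $f$ on the edges whose \emph{load} $f(E(v))$ at each vertex $v$ is at most $1$.

\begin{lemma}[Rounding]\label{lem:round}
Let $H$ be a linear $4$-uniform hypergraph with at most $n^4$ vertices, and let $f$ be a fractional matching with $f(e)\le\delta^{15}=n^{-3/4}$ for all $e$. Let $\mathcal F$ be a family of at most $n^4$ sets of edges, each with $f(F)\ge\delta^{-15}$. Then $H$ has a matching $M$ with $|M\cap F|\ge(1-4\delta)f(F)$ for every $F\in\mathcal F$.
\end{lemma}

The idea is to consider each edge once. Whenever a vertex runs a risk of being covered and survives, we raise the probabilities of its later edges by exactly enough to compensate.

\begin{proof}
Let $g=(1-2\delta)f$ and list the edges in any order as $e_1,\dots,e_N$. Each vertex $v$ carries a multiplier $W_t(v)$, with $W_0(v)=1$. For a set $S$ of vertices, write $W_t(S)=\prod_{v\in S}W_t(v)$.

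Call step $t$ \emph{active} if $W_{t-1}(v)\le1/\delta$ for all $v$. Let
\[
p_t=g(e_t)\,W_{t-1}(e_t)
\]
if step $t$ is active, and $p_t=0$ otherwise. Note that $p_t\le\delta^{-4}g(e_t)\le 1/2$. Add $e_t$ to $M$ with probability $p_t$, and let $\xi_t$ be the indicator that we do so. Then set
\[
W_t(v)=W_{t-1}(v)\,\frac{1-\xi_t}{1-p_t}\qquad\text{for }v\in e_t,
\]
and leave the other multipliers unchanged. Covered vertices have multiplier $0$, so $M$ is a matching.

\begin{claim}\label{cl:conc}
Fix $I\subseteq[N]$, sets $S_s\subseteq e_s$ for $s\in I$, and $\mu>0$. Suppose that
\[
\sum_{s\in I}g(e_s)\le\mu\qquad\text{and}\qquad\sum_{s\in I:\,u\in S_s}g(e_s)\le\delta^{15}\mu\quad\text{for every vertex }u.
\]
Then, with probability at least $1-2e^{-1/(256\delta)}$,
\[
\sum_{s\in I}g(e_s)W_{s-1}(S_s)=\sum_{s\in I}g(e_s)\pm\delta\mu .
\]
\end{claim}
\begin{proof}
Let $I_t$ be the set of $s\in I$ with $s>t$ and $S_s\cap e_t\ne\emptyset$. For $s\in I_t$, linearity gives $|S_s\cap e_t|=1$, and so
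\[
W_t(S_s)-W_{t-1}(S_s)=-\frac{W_{t-1}(S_s)}{1-p_t}\,(\xi_t-p_t).
\]
For all other $s\in I$ with $s>t$, step $t$ does not change $W(S_s)$. The difference between the two sums in the claim is therefore $-\sum_ta_t(\xi_t-p_t)$, where
\[
a_t=\frac1{1-p_t}\sum_{s\in I_t}g(e_s)W_{t-1}(S_s)
\]
if step $t$ is active, and $a_t=0$ otherwise. Since $e_t$ has four vertices,
\[
a_t\le2\delta^{-4}\sum_{s\in I_t}g(e_s)\le8\delta^{11}\mu .
\]
The edges meeting any given $S_s$ have total $g$-weight at most $4$, so
\[
\sum_ta_tp_t\le2\delta^{-8}\sum_{s\in I}g(e_s)\sum_{t:\,s\in I_t}g(e_t)\le8\delta^{-8}\mu .
\]
Now apply Lemma~\ref{lem:freedman} with $\lambda=\delta\mu$.
\end{proof}

For a vertex $v$, apply the claim to the edges $e_s\ni v$ with $S_s=e_s\setminus\{v\}$ and $\mu=1$. By linearity, each $u$ lies in at most one of these sets, so the hypotheses hold. We obtain
\begin{equation}\label{eq:vertex}
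\sum_{s:\,v\in e_s}g(e_s)W_{s-1}(e_s\setminus\{v\})\le1-\delta .
\end{equation}
For $F\in\mathcal F$, apply the claim to the edges $e_s\in F$ with $S_s=e_s$ and $\mu=f(F)\ge\delta^{-15}$. We obtain
\begin{equation}\label{eq:set}
\sum_{s:\,e_s\in F}g(e_s)W_{s-1}(e_s)\ge(1-3\delta)f(F).
\end{equation}
Finally, Lemma~\ref{lem:freedman} with $a_t=\mathbf 1_{e_t\in F}$, $b=1$ and $\sigma=\delta^{-4}f(F)$ gives
\begin{equation}\label{eq:count}
|M\cap F|\ge\sum_{s:\,e_s\in F}p_s-\delta f(F).
\end{equation}
Each of these at most $3n^4$ inequalities fails with probability at most $2e^{-1/(256\delta)}$. Fix an outcome in which they all hold.

If $v\in e_s$ is still uncovered after an active step $s$, then
\[
\frac1{W_s(v)}=\frac{1-p_s}{W_{s-1}(v)}=\frac1{W_{s-1}(v)}-g(e_s)W_{s-1}(e_s\setminus\{v\}).
\]
No other step changes the multiplier of a vertex which remains uncovered. By \eqref{eq:vertex}, then, $1/W_t(v)\ge\delta$ for as long as $v$ is uncovered. Thus every step is active, so $p_s=g(e_s)W_{s-1}(e_s)$ for all $s$, and the lemma follows from \eqref{eq:set} and \eqref{eq:count}.
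\end{proof}

\section{Regularization}
The next lemma moves weight away from the large colours without changing the total at any vertex.

\begin{lemma}[Regularization by weights]\label{lem:weights}
Let $K_{n,n}$ be coloured as in Theorem~\ref{thm:match}. There are edge weights $w(e)=1\pm2\eps/3$ with $w(E(v))=n$ for every vertex $v$ and $w(E(c))\le(1-\eps^2/3)n$ for every colour $c$.
\end{lemma}
\begin{proof}
Call a colour \emph{large} if it has more than $(1-\eps)n$ edges. Let $B_{xy}=0$ if $c(xy)$ is large and $B_{xy}=1$ otherwise. Let $r_v$ be the average of $B$ over the edges at $v$, and let $\tau$ be its average over all edges. The large colours have at most $(1-\eps)n^2$ edges in total, so $\tau\ge\eps$. Define
\[
w(xy)=1+\frac\eps3\,(B_{xy}-r_x-r_y+\tau).
\]
The bracket lies in $[-2,2]$ and sums to zero over the edges at each vertex. A colour which is not large has weight at most $(1-\eps)(1+2\eps/3)n\le(1-\eps/3)n$. If $c$ is large, extend $E(c)$ to a perfect matching $P$. All the terms in the following sum are positive, so
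\[
w(E(c))\le\sum_{xy\in P}\Big(1+\frac\eps3(\tau-r_x-r_y)\Big)=\Big(1-\frac{\eps\tau}3\Big)n\le\Big(1-\frac{\eps^2}3\Big)n.\qedhere
\]
\end{proof}

\section{Completion}
Suppose that each colour of a properly coloured $K_{n,n}$ has one of three types: \emph{red}, \emph{blue} or \emph{plain}. Edges inherit the type of their colour. For $x\in X$ and $y\in Y$, an \emph{$(x,y)$-switch} is a plain edge $x'y'$, with $x'\in X$ and $y'\in Y$, such that $xy'$ is red and $x'y$ is blue. Keeping separate reserves for $X$ and $Y$ is an idea from \cite{MPS}.

\begin{lemma}[Completing the matchings]\label{lem:complete}
Let $M_1,\dots,M_m$ be edge-disjoint rainbow matchings of plain edges. Suppose that
\begin{enumerate}[(i)]
\item each $M_i$ has at least $n-\ell$ edges,
\item each vertex is missed by at most $\ell$ of the matchings, and
\item each $M_i$ contains more than $5\ell$ $(x,y)$-switches for every $x\in X$ and $y\in Y$.
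\end{enumerate}
Then $K_{n,n}$ has $m$ edge-disjoint perfect rainbow matchings.
\end{lemma}
\begin{proof}
Treat the matchings in turn. While the $i$th one misses some $x\in X$ and $y\in Y$, we replace an $(x,y)$-switch $x'y'\in M_i$ by the two edges $xy'$ and $x'y$. This covers $x$ and $y$ and uncovers nothing, so it happens at most $\ell$ times for each $i$. To keep the matchings rainbow and edge-disjoint, we must avoid three kinds of switch.
\begin{itemize}
\item The edge $x'y'$ has already been removed. This excludes at most $\ell$ switches.
\item The colour of $xy'$ or $x'y$ is already on the $i$th matching. There are at most $\ell$ red and $\ell$ blue colours on it. A red colour determines $y'$ and a blue colour determines $x'$, so this excludes at most $2\ell$ switches.
\item The edge $xy'$ or $x'y$ has been inserted into an earlier matching. A red edge at $x$ is only inserted into a matching which missed $x$, so by (ii) at most $\ell$ such edges have been used. The same holds for blue edges at $y$. This excludes at most $2\ell$ switches.
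\end{itemize}
By (iii), a suitable switch always exists.
\end{proof}

\section{Near-decompositions into perfect rainbow matchings}\label{sec:match}
\begin{proof}[Proof of Theorem~\ref{thm:match}]
Take $\eps=n^{-1/100}$, so that $\delta=\eps^5$. Let $m=\lceil(1-\eps)n\rceil$ and $p=\eps^2/6$. Let $w$ be given by Lemma~\ref{lem:weights}, so each colour has weight at most $(1-2p)n$.

\smallskip\noindent\textbf{Set aside colours:}
Independently make each colour red, blue or plain with probabilities $p$, $p$ and $1-2p$. With high probability,
\begin{enumerate}[(a)]
\item the plain edges at each vertex have total weight $(1\pm\delta)(1-2p)n$, and
\item there are at least $p^2n^2/2$ $(x,y)$-switches for every $x\in X$ and $y\in Y$.
\end{enumerate}
Indeed, (a) is Lemma~\ref{lem:bd} with $N=n$ and $b=2$. For (b), at least $(n-1)(n-2)$ of the paths $xy'x'y$ are rainbow, and each of these gives a switch with probability $p^2(1-2p)$. Each colour appears on at most $3n$ of the paths, so Lemma~\ref{lem:bd} applies with $N=n^2$ and $b=1$. Its error is $n^{5/3}=o(p^2n^2)$. Fix types for which (a) and (b) hold.

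\smallskip\noindent\textbf{Define the hypergraph:}
For each $i\in[m]$ and each plain edge $e=xy$, let $H$ have the hyperedge
\[
\{\,e,\ (i,x),\ (i,y),\ (i,c(e))\,\},
\]
which we denote by $(i,e)$. As the colouring is proper, any two of these four vertices determine $i$ and $e$. Thus $H$ is linear, and it has at most $n^4$ vertices. A matching $M$ in $H$ gives edge-disjoint rainbow matchings $M_i=\{e:(i,e)\in M\}$ of plain edges. Let
\[
f(i,e)=\frac{(1-\delta)\,w(e)}{(1-2p)n}\in\Big[\frac1{2n},\frac2n\Big].
\]
By (a), the load at $(i,v)$ lies in $[1-2\delta,1]$ for each $v\in X\cup Y$. The load at $(i,c)$ is at most $1$ by the choice of $w$. The load at $e$ is at most $1$ because $m(1+2\eps/3)\le(1-\eps/3)n\le(1-2p)n$. Hence $f$ is a fractional matching.

\smallskip\noindent\textbf{Round and complete:}
Let $\mathcal F$ consist of the following sets of hyperedges.
\begin{itemize}
\item For each $i$, all hyperedges $(i,e)$. Their weight is at least $(1-2\delta)n$.
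\item For each $v\in X\cup Y$, all $(i,e)$ with $v\in e$. Their weight is at least $(1-2\delta)m$.
\item For each $i,x,y$, all $(i,e)$ where $e$ is an $(x,y)$-switch. By (b), their weight is at least $p^2n/4$.
\end{itemize}
There are at most $n^4$ sets, each of weight at least $n^{3/4}$, so Lemma~\ref{lem:round} applies. The resulting matchings $M_1,\dots,M_m$ satisfy (i) and (ii) of Lemma~\ref{lem:complete} with $\ell=6\delta n$. They also satisfy (iii), since each contains at least $p^2n/5=\eps^4n/180>30\eps^5n=5\ell$ switches for each pair $x,y$. That lemma gives the $m$ perfect rainbow matchings.
\end{proof}

\section{Near-decompositions into rainbow Hamiltonian cycles}\label{sec:ham}
The argument for cycles is the same, with one addition: random levels on the vertices prevent the rounding from closing short cycles.

\begin{proof}[Proof of Theorem~\ref{thm:ham}]
Take $\eps=n^{-1/200}$, so that $\delta=\eps^{10}$. Let $m=\lceil(1-\eps)n/2\rceil$, $p=\eps^2/6$ and $L=\lceil1/\delta\rceil$. Colour $K_{n,n}$ by giving the pair $(u,v)$ the colour of $uv$ in $K_n$, with a new colour for each pair $(u,u)$. The formula in Lemma~\ref{lem:weights} is then symmetric, and gives weights $w(e)=1\pm2\eps/3$ on $K_n$ with
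\[
n-2\le w(E(v))\le n\qquad\text{and}\qquad w(E(c))\le(1-2p)n/2 .
\]

\smallskip\noindent\textbf{Define the hypergraph:}
Make the following choices independently. Each colour is red, blue or plain, as before. Each edge is \emph{owned} by one of its ends, chosen uniformly. For each $i\in[m]$, each vertex $v$ gets a uniformly random level $h_i(v)\in[L]$. An \emph{$(x,y)$-switch} is now a plain edge $ab$, disjoint from $\{x,y\}$, such that $xa,xb$ are red and owned by $x$, while $ya,yb$ are blue and owned by $y$.

For each $i$ and each plain edge $e=uv$ with $h_i(v)=h_i(u)+1$, let $(i,e)$ be the hyperedge
\[
\{\,e,\ (i,u,+),\ (i,v,-),\ (i,c(e))\,\},\qquad\text{with}\qquad f(i,e)=\frac{(1-\delta)L\,w(e)}{(1-2p)n}\le\frac{2L}n .
\]
This hypergraph is linear. Put $f(i,e)=0$ for all other pairs, so that $\E f(i,e)\ge(1-2\delta)\,2w(e)/n$.

Two levels differ by exactly one with probability at most $2/L$. So the load at $e$ has mean at most $1-\delta$ given that $e$ is plain, and the load at $(i,c)$ has mean at most $1-\delta$ given that $c$ is plain. Likewise, the load at $(i,u,\pm)$ has mean at most $1-\delta$ given $h_i(u)$. Under this conditioning, each load is a sum of at most $n$ independent terms. Lemma~\ref{lem:bd} has error $2Ln^{-1/3}\le\delta$ here, so $f$ is a fractional matching with high probability.

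\smallskip\noindent\textbf{Round:}
Use the same three kinds of sets as before, where $x,y$ now range over ordered pairs of distinct vertices. The expected weights of the first two kinds are at least $(1-2\delta)(n-2)$ and $(1-2\delta)2m(n-2)/n$. For the third, at least $\binom{n-2}2-n\ge n^2/3$ pairs $ab$ give five different colours to $ab,xa,xb,ya,yb$. Each contributes at least $(p/2)^4/n$ in expectation, for a total of at least $p^4n/48$.

In all three sums, a term depends on at most $11$ random choices and a choice is used by at most $3n$ terms. Lemma~\ref{lem:bd} with $N=n^2$ therefore gives errors of $2Ln^{2/3}=o(\delta n)$. Fix an outcome in which all these estimates hold and apply Lemma~\ref{lem:round}. We obtain edge-disjoint rainbow graphs $M_1,\dots,M_m$ of plain edges such that
\[
e(M_i)\ge(1-7\delta)n,\qquad\sum_id_{M_i}(v)\ge(1-7\delta)2m\quad\text{for all }v,
\]
and each $M_i$ contains at least $p^4n/50$ $(x,y)$-switches for all $x\ne y$. In $M_i$, a vertex has at most one neighbour on the level above and at most one on the level below. Hence $M_i$ is a union of vertex-disjoint paths.

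\smallskip\noindent\textbf{Complete:}
Extend each $M_i$ arbitrarily to a Hamiltonian cycle $C_i$, and call the added edges \emph{virtual}. With $\ell=7\delta n$, each cycle has at most $\ell$ virtual edges, and each vertex is on at most $\ell$ virtual edges over all the cycles. We remove these one at a time. Given a virtual edge $xy$ of $C_i$, choose an $(x,y)$-switch $ab\in M_i$ still on $C_i$. Delete $xy$ and $ab$, and insert whichever of the pairs $\{xa,yb\}$ and $\{xb,ya\}$ restores a Hamiltonian cycle.

At most $\ell$ switches have left $C_i$. At most $\ell$ red and $\ell$ blue colours have been inserted into $C_i$. At most $\ell$ edges owned by $x$, and $\ell$ owned by $y$, have been inserted into any of the cycles, as an edge is inserted only when its owner loses a virtual edge. Each of these $4\ell$ colours and edges excludes at most two switches in $M_i$. Since $9\ell<p^4n/50$, we can always choose a switch which repeats no edge and no colour. When no virtual edges remain, the cycles are rainbow and edge-disjoint.
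\end{proof}

\section{Rainbow trees}\label{sec:trees}
We deduce Theorem~\ref{thm:trees} from Theorem~\ref{thm:ham}. As in \cite[Section 9]{MPS}, we distribute the small colours separately, and then enlarge nearly-spanning forests by two exchanges followed by an addition. Here the edges for the exchanges come from Hamiltonian cycles kept spare.

\subsection{Small forests and spare cycles}
\begin{lemma}\label{lem:small}
A properly coloured graph with at least $km+2k^2$ edges, and at most $m$ of each colour, contains $m$ edge-disjoint rainbow forests with $k$ edges each.
\end{lemma}
\begin{proof}
Deal edges to the $m$ forests in cyclic order, stopping if they all reach $k$ edges. Take the colours one at a time, and move on when fewer than $k$ edges of the current colour remain. No forest receives a colour twice. Also, a forest with fewer than $k$ edges can be extended by some edge of any $k$-edge matching, so we can always avoid cycles.

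If the colours run out, each has fewer than $k$ unused edges, and we continue greedily. While some forest has fewer than $k$ edges, more than $2k^2$ edges are unused. At most $k^2$ of them repeat a colour of that forest, and at most $\binom k2$ close a cycle in it.
\end{proof}

The next lemma is proved by the standard four-cycle count for quasirandomness.

\begin{lemma}\label{lem:spare}
Label some cells of an array with at most $n$ rows and at most $n$ columns, using no label more than twice in any row or column. Choose each label independently with probability $q$. With probability at least $9/10$, in every subarray the number of cells with a chosen label is within $3n^{7/4}$ of $q$ times the number of labelled cells.
\end{lemma}
\begin{proof}
Let $D_{uv}$ be $1-q$, $-q$ or $0$ according as the cell has a chosen label, an unchosen label or no label. Then
\[
\|D\|^4\le\operatorname{tr}\big((DD^{T})^2\big)=\sum_{u,v,u',v'}D_{uv}D_{uv'}D_{u'v}D_{u'v'} .
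\]
A term has mean zero unless the label of $(u,v)$ also appears at one of the other three positions. For each $(u,v)$ this happens for at most $6n$ pairs $(u',v')$, so $\E\|D\|^4\le6n^3$. By Markov's inequality, $\|D\|\le3n^{3/4}$ with probability at least $9/10$. The sum of $D$ over any subarray has absolute value at most $n\|D\|$.
\end{proof}

\subsection{Near-decompositions into spanning rainbow trees}
\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Take $\eps=n^{-1/2000}$, $\gamma=\eps^{10}$, $m=\lceil(1-\eps)n/2\rceil$ and $V=V(K_n)$. All implied constants are absolute. If at most $(1-\gamma)n$ colours have more than $(1-\gamma)n/2$ edges, we are done by Theorem~\ref{thm:ham}. Otherwise fix a set $C$ of $\lfloor(1-\gamma)n\rfloor$ such colours. Call an edge \emph{stray} if its colour is not in $C$. There are at most $\gamma n^2$ stray edges. Call a vertex \emph{bad} if it is on at least $\eps n/2$ of them, and \emph{good} otherwise. At most $4\eps^9n$ vertices are bad.

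\smallskip\noindent\textbf{Distribute the small colours:}
Call a colour \emph{large} if it has more than $m'=\lfloor(1-\eps/2)n/2\rfloor$ edges, and \emph{small} otherwise. Every colour in $C$ is large. Let $k\ge0$ be least such that there are at least $n-1-k$ large colours. Then $k\le\gamma n$, and each vertex is on at least $k$ edges of small colour.

Take all small-coloured edges between good vertices and, for each bad vertex, half (rounded up) of its small-coloured edges to good vertices. This gives at least $k(n-4\eps^9n)/2\ge km'+2k^2$ edges. By Lemma~\ref{lem:small}, applied with $m'$, they contain edge-disjoint rainbow $k$-edge forests $F_1,\dots,F_m$. The union of these forests has degree at most $\eps n/2$ at good vertices and at most $n/2$ at bad ones.

\smallskip\noindent\textbf{Set aside cycles:}
Temporarily give each stray edge a new colour of its own. Theorem~\ref{thm:ham} gives at least $(1-\gamma)n/2$ edge-disjoint Hamiltonian cycles, none of which repeats a colour in $C$. Consider the arrays $V\times V$ and $V\times C$, where the cell $(u,v)$ stands for the edge $uv$ and $(u,c)$ stands for the edge of colour $c$ at $u$. Label each cell by the cycle containing its edge, if there is one. Each array has at most $3\gamma n^2$ unlabelled cells.

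Declare each cycle, and its edges, \emph{spare} independently with probability $\eps/2$. By Lemma~\ref{lem:spare} and Chebyshev's inequality, there is an outcome in which at least $m+\eps n/5$ cycles are not spare and
\begin{equation}\label{eq:spare}
\text{in either array, any subarray with $s$ cells has at least $\eps s/2-\gamma n^2$ spare cells.}
\end{equation}

\smallskip\noindent\textbf{Form nearly-spanning forests:}
From the other cycles, delete the stray edges and the edges at bad vertices, $O(\eps^9n^2)$ edges in all. Each cycle loses an edge, since $|C|<n$. The $m$ cycles which lose fewest become rainbow graphs $P_1,\dots,P_m$, each of which partitions $V$ into $O(\eps^8n)$ paths (possibly single vertices). Let $T_i$ be a maximal forest on $V$ with $F_i\subseteq T_i\subseteq F_i\cup P_i$. These forests are rainbow and edge-disjoint. In each component of $T_i$, choose an end of a path of $P_i$ as its \emph{root}.

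The \emph{demand} of a vertex $v$ is $\sum_id_{T_i}(v)$ plus the number of forests in which $v$ is a root. Initially it is at most $2m+\eps n/2$ if $v$ is good and $m+n/2$ if $v$ is bad, so at most $(1-\eps/2)n+2$ in both cases. A vertex is \emph{heavy} if its current demand is at least $(1-\eps/4)n$. An edge is \emph{unused} if it is currently in no $T_i$, and \emph{free} if it is unused and has no heavy end.

\smallskip\noindent\textbf{Make the forests spanning trees:}
We repeatedly merge two components of some $T_i$ and retire one of their roots. Each merge will insert at most three unused edges, keep $T_i$ a rainbow forest containing $F_i$, and not raise the demand of any heavy vertex.

There are $O(\eps^8n)$ merges for each forest, so the following hold at all times. Each $T_i$ has $O(\eps^8n)$ edges outside $P_i$. Only $O(\eps^7n)$ vertices are heavy, since a merge adds at most $6$ to the total demand. Every demand is below $(1-\eps/4)n+3$, so each vertex is on at least $\eps n/4-4$ unused edges. Finally, all but $O(\eps^7n^2)$ spare edges are free, so by \eqref{eq:spare},
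\begin{equation}\label{eq:free}
\text{any subarray with $s$ cells has at least $\eps s/2-O(\eps^7n^2)$ free cells.}
\end{equation}

It remains to show that a merge is possible whenever $T=T_i$ is disconnected. Let $K$ be the vertex set of a smallest component, with root $v$. There is a set $J$ of at least $2\eps^3n$ unused edges leaving $K$, with distinct colours not on $F_i$, each of which is free or joins $v$ to a vertex that is not heavy. Indeed, if $|K|\le\eps n/8$, we can take edges at $v$. Otherwise \eqref{eq:free}, applied to $K\times(V\setminus K)$, gives $\eps^2n^2/33$ free edges leaving $K$, and these carry at least $\eps^2n/17$ colours. Whenever we insert an edge of $J$, we retire $v$, so no heavy demand rises.

If some colour of $J$ is missing from $T$, insert the corresponding edge. Otherwise let $Q$ be the set of edges of $T$ with the colours of $J$, and note that $Q\cap F_i=\emptyset$. Call the vertex sets of the components of $T-Q$ \emph{pieces}, and call a free edge \emph{useful} if it joins two different pieces.

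\begin{claim}
There is a useful edge $e$ whose colour is missing from a rainbow forest $T'\supseteq F_i\cup Q$, where $T'$ is either $T$ or is obtained from $T$ by exchanging an edge for a free edge without changing the pieces.
\end{claim}
\begin{proof}
As $T$ has at most $n-2$ edges, at least $k$ of them small-coloured, it misses a large colour $c$. At most $m$ edges of colour $c$ are used, so at least $m'-m-O(\eps^7n)\ge\eps n/5$ are free. If one is useful, take $T'=T$. Otherwise the ends of each are joined by a path in $T-Q$. These paths cover at least $2\eps n/5$ vertices, so together they have at least $\eps n/5$ edges, of which at least $\eps n/6$ are in $P_i$. Let $R\subseteq C$ be the set of colours of these edges of $P_i$. Any one colour in $R$ can be removed from $T$, without changing the pieces, by exchanging its edge for a free edge of colour $c$. So it is enough to find a useful edge with colour in $R$.

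There are more than $2\eps^3n$ pieces, so the set $A$ of vertices in pieces of size at most $\eps^{-3}$ has $|A|\ge\eps^3n$. By \eqref{eq:free}, the subarray $A\times R$ has at least $\eps^5n^2/13$ free cells. At most $\eps^{-3}n$ of them stand for edges inside a piece, so some other one gives a useful edge.
\end{proof}

The components of $T'$ have the same vertex sets as those of $T$. If $e$ joins two of them, insert it. Otherwise the cycle in $T'+e$ contains an edge $e'\in Q$. Replace $e'$ by $e$, and insert the edge of $J$ with colour $c(e')$. In either case we have made a merge. When all the merges are done, $T_1,\dots,T_m$ are edge-disjoint rainbow spanning trees.
\end{proof}

\section{Concluding remarks}
\begin{itemize}
\item The proof of Theorem~\ref{thm:match} uses the assumption on colour sizes only to obtain $\tau\ge\eps$ in Lemma~\ref{lem:weights}. It is therefore enough that $\eps n^2$ edges have colours which appear at most $(1-\eps)n$ times.
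\item We have not optimized the exponents. The method leaves some edges unused, so it does not give the exact decompositions conjectured by Bar\'at and Nagy or by Kaneko, Kano and Suzuki.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{AA} S. Akbari and A. Alipour. Transversals and multicolored matchings. \emph{J. Combin. Des.} 12 (2004), 325--332.
\bibitem{APS} N. Alon, A. Pokrovskiy and B. Sudakov. Random subgraphs of properly edge-coloured complete graphs and long rainbow cycles. \emph{Israel J. Math.} 222 (2017), 317--331.
\bibitem{BN} J. Bar\'at and Z. L. Nagy. Transversals in generalized Latin squares. arXiv:1701.08220.
\bibitem{BSVW} J. Blikstad, O. Svensson, R. Vintan and D. Wajc. Online edge coloring is (nearly) as easy as offline. \emph{Proc. STOC 2024}. arXiv:2402.18339.
\bibitem{EGJ} S. Ehard, S. Glock and F. Joos. Pseudorandom hypergraph matchings. \emph{Combin. Probab. Comput.} 29 (2020), 868--885.
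\bibitem{Fre} D. A. Freedman. On tail probabilities for martingales. \emph{Ann. Probab.} 3 (1975), 100--118.
\bibitem{GKMO} S. Glock, D. K\"uhn, R. Montgomery and D. Osthus. Decompositions into isomorphic rainbow spanning trees. \emph{J. Combin. Theory Ser. B} 146 (2021), 439--484.
\bibitem{HJ} R. H\"aggkvist and A. Johansson. Orthogonal Latin rectangles. \emph{Combin. Probab. Comput.} 17 (2008), 519--536.
\bibitem{Kahn} J. Kahn. A linear programming perspective on the Frankl--R\"odl--Pippenger theorem. \emph{Random Structures Algorithms} 8 (1996), 149--157.
\bibitem{KPSY} P. Keevash, A. Pokrovskiy, B. Sudakov and L. Yepremyan. New bounds for Ryser's conjecture and related problems. \emph{Trans. Amer. Math. Soc. Ser. B} 9 (2022), 288--321.
\bibitem{KY} P. Keevash and L. Yepremyan. On the number of symbols that forces a transversal. \emph{Combin. Probab. Comput.} 29 (2020), 234--240.
\bibitem{KKKO} J. Kim, D. K\"uhn, A. Kupavskii and D. Osthus. Rainbow structures in locally bounded colourings of graphs. \emph{Random Structures Algorithms} 56 (2020), 1171--1204.
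\bibitem{McD} C. McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics 1989}, Cambridge University Press, 148--188.
\bibitem{MR} M. Molloy and B. Reed. Near-optimal list colorings. \emph{Random Structures Algorithms} 17 (2000), 376--402.
\bibitem{Mon} R. Montgomery. Transversals in Latin squares. In \emph{Surveys in Combinatorics 2024}, Cambridge University Press. arXiv:2406.19873.
\bibitem{MPS} R. Montgomery, A. Pokrovskiy and B. Sudakov. Decompositions into spanning rainbow structures. \emph{Proc. Lond. Math. Soc.} 119 (2019), 899--959. arXiv:1805.07564.
\end{thebibliography}

\end{document}
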